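# Mixing Times and Hitting Times for Sets of Every Size and of Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Duanmu and Smith showed that, for $\alpha<1/2$, the lazy mixing time of a reversible strong Feller chain on a $\sigma$-compact metric space is comparable to the worst expected hitting time $t_H(\alpha)$ of a set of stationary measure at least $\alpha$. We prove a version of this theorem for every kernel with a stationary distribution, on any measurable space, and for every $\alpha\in(0,1)$. For reversible kernels, $t_H(\alpha)$ bounds the time needed to reach total variation distance $\epsilon$ exactly when $\alpha\le\max\{\epsilon,1/2\}$. Without reversibility the bound is multiplied by the smaller of $t_H(\alpha)$ and the sector constant, and this factor is of optimal order.

We also show that the equivalence is the case $k=2$ of a hierarchy. The time for which $k$ starting points of a reversible chain can be told apart is comparable to the time for which each of $k$ disjoint sets can hold the chain, apart from a term accounting for null sets. The two times differ by at most a factor of order $k$, which is again optimal.

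## 1. Introduction

The *mixing time* of a Markov chain and the *hitting times* of its large sets are often of the same order. Peres and Sousi [17] and Oliveira [16] proved this for finite reversible chains and sets of measure at least $\alpha<1/2$. Anderson, Duanmu and Smith [3] carried the result over to reversible strong Feller chains on $\sigma$-compact metric spaces.

In this paper we remove each of these hypotheses (see Theorem 2.2). The strong Feller property and the topology can be dropped at no cost. The size $\alpha$ can be any number in $(0,1)$, and we find exactly which accuracies it controls. Reversibility can be dropped at the price of a factor whose optimal order we determine.

A chain has mixed once an observer cannot tell which of two points it started from. A chain with several modes may take very long to reach this stage, while quickly forgetting everything except its mode. We therefore also ask how long it can remember one of $k$ starting points, and we answer this in terms of hitting times (see Theorem 2.3). The case $k=2$ is a form of the mixing–hitting equivalence in which the hitting time does not refer to the stationary measure.

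### 1.1. Method

The proofs in [3] transfer the finite theorem by nonstandard analysis. We work directly with the kernel. Hitting times control the law of a chain *averaged over a window of time*, and the difficulty is to remove the averaging. An $L^2$ estimate does this at any one scale of stationary measure, and a single scale is enough for Theorem 2.2.

For Theorem 2.3 there is no preferred scale. We show that a chain whose law differs from its time average must keep moving to sets of larger measure. If there are no $k$ disjoint sets that hold the chain for long, only $O(k)$ scales can delay this motion.

### 1.2. Related Literature

#### 1.2.1. Computational Statistics

Gibbs samplers and Metropolis–Hastings chains are rarely strong Feller. The paper [3] treats them through auxiliary chains, and its sequel [4] proves the equivalence for the samplers themselves under regularity assumptions on the target. Our results need no regularity, and they also cover systematic scans.

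#### 1.2.2. Equivalence of Mixing Parameters

The subject goes back to Aldous [1] and to Aldous, Lovász and Winkler [2], who treat time-averaged mixing on general spaces. For finite chains, Griffiths, Kang, Oliveira and Patel [10] reached $\alpha=1/2$ and showed that the usual statement fails for larger $\alpha$.

Basu, Hermon and Peres [5] and Hermon [11] allow all $\alpha$ by adding a multiple of the relaxation time. In [11] there is also a non-reversible bound, which involves the relaxation time of the symmetrized chain. Sousi and Winkler [18] handle non-reversible chains by letting the target move, and Eberle and Lörler [8] characterize their $L^2$ relaxation time. The bounds below use fixed sets and contain no relaxation time.

We borrow from [5] the idea of hitting a set on which a maximal function is small. That argument makes little use of finiteness, so removing the strong Feller property for reversible chains and $\alpha<1/2$ is the modest part of this paper. The use of numerical ranges to bound $Q^n-Q^{n+1}$, including for products of conditional expectations, is due to Delyon and Delyon [7].

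#### 1.2.3. Higher-Order Results

The higher-order Cheeger inequalities of Lee, Oveis Gharan and Trevisan [12] and Miclo [15] compare the $k$-th eigenvalue with the expansion of $k$ disjoint sets. Theorem 2.3 is a counterpart for total variation and worst-case starting points, and we know of no earlier result of this kind. The view of a chain as a storage channel appears in [9]. The recursion in Section 5.3 is in the spirit of Lovász and Simonovits [14].

### 1.3. Overview of the Paper

Section 2 contains the definitions and main results, and Section 3 two basic estimates. Sets of every size are treated in Section 4 and higher orders in Section 5. Section 6 shows that the bounds are optimal, and Section 7 applies them to samplers. Elementary bounds are collected in the appendix.

## 2. Preliminaries and Main Results

Let $P$ be a transition kernel on a measurable space $X$ with a stationary probability measure $\pi$, not necessarily unique. All sets and functions are measurable. We write $\|\mu\|=\sup_A|\mu(A)|$ for a signed measure and $\|\cdot\|_p$ for the norm of $L^p(\pi)$. The letter $C$ denotes a universal constant that may change from line to line, and $\min\emptyset=\infty$.

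**Definition 1.** The *lazy kernel* is $Q=\frac12(I+P)$. Its *mixing time* is
$$t_L(\epsilon)=\min\{t\ge0:d(t)\le\epsilon\},\qquad d(t)=\sup_x\|Q^t(x,\cdot)-\pi\|.$$
We put $t_L=t_L(1/4)$.

**Definition 2.** Let $\tau_A=\min\{t\ge0:X_t\in A\}$ for the chain with kernel $P$. The *exit time* of $G$ is $e(G)=\sup_x\mathbb E_x\tau_{G^c}$. For $0<\alpha\le1$, the *maximum hitting time* is
$$t_H(\alpha)=\sup\{\mathbb E_x\tau_A:x\in X,\ \pi(A)\ge\alpha\}=\sup\{e(G):\pi(G)\le1-\alpha\}.$$

Note that $e(\emptyset)=0$, while $e(G)\ge1$ for non-empty $G$. We write $\mathbb P^L_x$ and $\mathbb E^L_x$ for the lazy chain, so that $\mathbb E^L_x\tau_A=2\mathbb E_x\tau_A$. The result to be improved is the following.

**Theorem 2.1** ([3, Theorem 2.2]). *For $0<\alpha<1/2$ there are constants $a_\alpha,a'_\alpha\in(0,\infty)$ such that $a'_\alpha t_H(\alpha)\le t_L\le a_\alpha t_H(\alpha)$ for every reversible strong Feller kernel on a $\sigma$-compact metric space.*

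We measure the failure of reversibility in the usual way.

**Definition 3.** The *sector constant* $\kappa$ is the least number in $[1,\infty)$ such that
$$|\langle(I-P)f,f\rangle|\le\kappa\operatorname{Re}\langle(I-P)f,f\rangle$$
for all complex $f\in L^2(\pi)$. If there is no such number, $\kappa=\infty$. We put
$$\Lambda(T)=T\min\{\kappa,T\}.$$

For reversible kernels $\kappa=1$, and so $\Lambda(T)=T$ whenever $T=0$ or $T\ge1$.

**Theorem 2.2.** *Let $P$ be any kernel with a stationary distribution, and let $\alpha,\epsilon\in(0,1)$.*

*(a) If $\alpha\le\max\{\epsilon,1/2\}$, then*
$$t_L(\epsilon)\le C\log(2/\epsilon)\,\Lambda(t_H(\alpha)).$$

*(b) If $\epsilon<\alpha$, then $t_H(\alpha)\le\dfrac{t_L(\epsilon)}{2(\alpha-\epsilon)}$. If $\epsilon<1/2$, then $t_H(\alpha)\le\dfrac{t_L(\epsilon)}{2\alpha(1-2\epsilon)}$.*

In particular, every reversible kernel satisfies
$$\alpha\,t_H(\alpha)\le t_L\le C\,t_H(\alpha)\quad(\alpha\le\tfrac12),\qquad\qquad t_L(\alpha)\le C\,t_H(\alpha)\quad(\tfrac12<\alpha<1).$$

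We next introduce the quantities of higher order.

**Definition 4.** Let $k\ge2$. The *hitting time of order $k$* is
$$t_{H,k}=\sup\Big\{\min_ie(G_i):G_1,\dots,G_k\text{ disjoint}\Big\}.$$
The *mixing time of order $k$*, written $t_{L,k}$, is the least $t\ge0$ such that
$$\min_i\sup_xQ^t(x,A_i)\le\tfrac34\qquad\text{for all disjoint }A_1,\dots,A_k.$$

Thus, before time $t_{L,k}$, there are $k$ starting points each of which can be identified from the current state with probability greater than $3/4$.

**Theorem 2.3.** *For every kernel with a stationary distribution and every $k\ge2$,*
$$\tfrac12\,t_{H,k}\le t_{L,k}\le C\big(k\,\Lambda(t_{H,k})+t_H(1)\big).$$

The term $t_H(1)$ is the time needed to leave $\pi$-null sets. It vanishes for irreducible chains on countable spaces, and it is at most $1$ if $P(x,\cdot)\ll\pi$ for all $x$. In both cases it can be omitted, so that reversible kernels satisfy $\frac12t_{H,k}\le t_{L,k}\le Ck\,t_{H,k}$.

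Mixing of order $k$ amounts to convergence, with arbitrarily small error, to a family of dimension less than $k$. Let $r_k(\epsilon)$ be the least $t$ for which some linear space $V$ of signed measures with $\dim V\le k-1$ satisfies
$$\sup_x\min_{\nu\in V}\|Q^t(x,\cdot)-\nu\|\le\epsilon .$$

**Theorem 2.4.** *For $k\ge2$ and $0<\epsilon\le1/4$,*
$$t_{L,k}\le r_k(\epsilon)\le16k^2\lceil\log(2k/\epsilon)\rceil\,t_{L,k}.$$
*Consequently, for every $\alpha\in(0,1)$ and $k=\lceil1/(1-\alpha)\rceil$,*
$$r_k(\epsilon)\le Ck^3\log(2k/\epsilon)\,\Lambda(t_H(\alpha)).$$

Section 6 shows that the ranges in Theorem 2.2 cannot be enlarged, that the factors $\log(2/\epsilon)$, $\min\{\kappa,t_H(\alpha)\}$ and $k$ are of the right order, and that $t_H(1)$ is needed in Theorem 2.3. We do not claim that the powers of $k$ in Theorem 2.4 are optimal, nor the joint dependence on $k$ and $\kappa$ in Theorem 2.3. Numerical constants have not been optimized.

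### 2.1. Equivalent Forms at Order Two

Let $\bar d(t)=\sup_{x,y}\|Q^t(x,\cdot)-Q^t(y,\cdot)\|$. We use the standard facts
$$d(t)\le\bar d(t)\le2d(t),\qquad\bar d(s+t)\le\bar d(s)\bar d(t),\tag{2.1}$$
whose proofs [13, Chapter 4] apply on any measurable space. The next lemma is proved in Appendix A.

**Lemma 2.5.** *We have $t_{L,2}\le t_L\le5t_{L,2}$ and $t_H(1)\le t_{H,2}\le t_H(1/2)$.*

Together with Theorem 2.3, it gives a form of Theorem 2.1 in which the hitting time does not involve $\pi$.

**Corollary 2.6.** *For every reversible kernel, $\frac12t_{H,2}\le t_L\le C\,t_{H,2}$, where*
$$t_{H,2}=\sup_A\min\Big\{\sup_x\mathbb E_x\tau_A,\ \sup_x\mathbb E_x\tau_{A^c}\Big\}.$$

## 3. Two Estimates for General Kernels

We quote one result from operator theory. For reversible kernels the spectral theorem can be used in its place.

**Theorem 3.1** (Crouzeix and Palencia [6]). *If $S$ is a bounded operator on a complex Hilbert space and $p$ is a polynomial, then*
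$$\|p(S)\|\le(1+\sqrt2)\sup\{|p(\langle Sf,f\rangle)|:\|f\|=1\}.$$

For $n\ge1$, put $\theta(n)=2\min\{\kappa/n,\,n^{-1/2}\}$. If $T,B\ge1$, then
$$T\theta(n)\le1/B\qquad\text{for }n=\lceil4B^2\Lambda(T)\rceil.\tag{3.1}$$

**Lemma 3.2.** *The operator $Q^n(I-Q)$ has norm at most $\theta(n)$ on $L^2(\pi)$. If $w\theta(n)\le1$ and $f$ is bounded, then*
$$\Big\|\max_{0\le j\le w}|Q^{n+j}f|\Big\|_2\le2\|f\|_2.\tag{3.2}$$

*Proof.* Let $z=\langle Qf,f\rangle$ with $\|f\|_2=1$, and put $x=1-\operatorname{Re}z$. As $P$ is a contraction, $|2z-1|\le1$. Hence $|z|^2\le1-x$ and $|1-z|^2\le x$. If $\kappa<\infty$, we also have $|1-z|\le\kappa x$. Therefore
$$|z^n(1-z)|\le e^{-nx/2}\min\{\kappa x,\sqrt x\}\le\min\Big\{\frac{2\kappa}{en},\frac1{\sqrt{en}}\Big\},$$
where the terms containing $\kappa$ are omitted if $\kappa=\infty$. Theorem 3.1 now gives the first claim. The maximum in (3.2) is at most $|Q^nf|+\sum_{j<w}|Q^{n+j}(I-Q)f|$, which gives the second. ∎

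The next lemma shows that a function that is almost invariant cannot have a large positive part on a set that is left quickly. Let $Q^*$ be the adjoint of $Q$ on $L^2(\pi)$. It maps the density of a measure $\mu$ to the density of $\mu Q$, and $Q^*1=1$.

**Lemma 3.3.** *Let $g$ be a bounded real function, let $G=\{g>0\}$, and suppose that $e(G)<\infty$.*

*(a) If $\gamma>0$ and $g-Qg\le\gamma$ on $G$, then $\sup g\le2\gamma\,e(G)$.*

*(b) We have $\pi(g^+)\le2e(G)\sqrt{\pi(G)}\,\|(I-Q^*)g\|_2$.*

*Proof.* Write $\tau=\tau_{G^c}$.

(a) For the lazy chain, $g(X_{t\wedge\tau})+\gamma(t\wedge\tau)$ is a submartingale, and $g(X_\tau)\le0$. So $g(x)\le\gamma\,\mathbb E^L_x\tau\le2\gamma e(G)$.

(b) Let $u(x)=\mathbb E^L_x\tau$, so that $0\le u\le2e(G)\mathbf 1_G$. On $G$ we have $(I-Q)u=1$. Off $G$ we have $(I-Q)u=-Qu\le0$ and $g\le0$. Thus $g\cdot(I-Q)u\ge g^+$ everywhere, and
$$\pi(g^+)\le\langle g,(I-Q)u\rangle=\langle(I-Q^*)g,u\rangle .$$
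Apply the Cauchy–Schwarz inequality. ∎

## 4. Mixing Times and Hitting Times for Sets of Every Size

In this section we prove part (a) of Theorem 2.2. Part (b) is routine and is proved in Appendix A.

Fix $\alpha\in[1/2,1)$, put $\beta=1-\alpha$ and $H=t_H(\alpha)$, and suppose for now that $1\le H<\infty$. Let $w=\lceil32H\rceil$. By (3.1) there is $n\le C\Lambda(H)$ with $H\theta(n)\le2^{-10}$. In particular, $w\theta(n)\le1$.

We first show that most of the mass soon has a bounded density.

**Lemma 4.1.** *For every $x$ there is a function $h$ with $0\le h\le2^{10}/\beta$ and $\pi(h)\ge7/8$ such that $Q^{n+w}(x,\cdot)\ge h\pi$.*

*Proof.* Let $\mu=Q^{n+w}(x,\cdot)$, and let $A$ be the positive set in a Hahn decomposition of $\mu-(2^{10}/\beta)\pi$. Then $\pi(A)\le2^{-10}\beta$. By (3.2) and Chebyshev's inequality, the set
$$G=\Big\{\max_{0\le j\le w}Q^{n+j}\mathbf 1_A>\tfrac1{16}\Big\}$$
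has $\pi(G)\le2^{10}\pi(A)\le\beta$. Therefore $\mathbb P^L_x(\tau_{G^c}>w)\le2H/w\le1/16$. The strong Markov property at $\tau_{G^c}$ gives $\mu(A)\le\frac1{16}+\frac1{16}$. Let $h$ be the density of the restriction of $\mu$ to $A^c$. ∎

**Lemma 4.2.** *We have $d(2n+w)\le\alpha$. If $\alpha=1/2$, then $d(2n+w)\le1/4$.*

*Proof.* Fix $x$, take $h$ from Lemma 4.1, and let $g$ be a bounded version of $(Q^*)^nh$. Then $q=\pi(g)\in[7/8,1]$ and $Q^{2n+w}(x,\cdot)\ge g\pi$. It follows that
$$\|Q^{2n+w}(x,\cdot)-\pi\|\le1-\pi(\min\{g,1\}).\tag{4.1}$$
Since $\|h\|_2^2\le2^{10}/\beta$, Lemma 3.2 gives $\|(I-Q^*)g\|_2\le32\,\theta(n)/\sqrt\beta$. For a constant $c$, we apply Lemma 3.3(b) to $g-c$ and to $c-g$. As $64H\theta(n)\le1/16$, we obtain
$$\begin{aligned}\pi(g>c)\le\beta\ &\Longrightarrow\ \pi((g-c)^+)\le\tfrac1{16},\\ \pi(g<c)\le\beta\ &\Longrightarrow\ \pi((c-g)^+)\le\tfrac1{16}.\end{aligned}\tag{4.2}$$

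If $\pi(g>1)>\beta$, then $\pi(\min\{g,1\})>\beta$. Otherwise (4.2) gives $\pi(\min\{g,1\})\ge q-\frac1{16}>\frac12\ge\beta$. In both cases the right side of (4.1) is at most $\alpha$.

Now let $\alpha=\beta=1/2$, and let $c$ be a median of $g$. Both lines of (4.2) apply, so $\|g-c\|_1\le1/8$, and hence $\|g-q\|_1\le1/4$. Consequently
$$\pi((g-1)^+)\le\pi((g-q)^+)=\tfrac12\|g-q\|_1\le\tfrac18 .$$
Thus $\pi(\min\{g,1\})\ge3/4$, and (4.1) completes the proof. ∎

*Proof of Theorem 2.2(a).* Lemma 4.2 shows that
$$t_L(\alpha)\le C\Lambda(t_H(\alpha))\quad(\tfrac12\le\alpha<1),\qquad\qquad t_L\le C\Lambda(t_H(1/2)),\tag{4.3}$$
when the hitting time lies in $[1,\infty)$. There is nothing to prove if it is infinite. If $t_H(\alpha)=0$, every non-empty set has measure greater than $1-\alpha$, so $d(0)\le\alpha$. When $\alpha=1/2$ this forces the $\sigma$-algebra to be trivial, and then $d(0)=0$. So (4.3) always holds.

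If $1/2<\alpha\le\epsilon$, use $t_L(\epsilon)\le t_L(\alpha)$. If $\alpha\le1/2$, use $t_H(1/2)\le t_H(\alpha)$ and the bound $t_L(\epsilon)\le\lceil\log_2(1/\epsilon)\rceil t_L$, which follows from (2.1). ∎

## 5. Mixing Times and Hitting Times of Higher Order

We now prove the upper bound in Theorem 2.3. The lower bound is proved in Appendix A.

Put $T=t_{H,k}$, so that among any $k$ disjoint sets there is one with exit time at most $T$. If $T=0$, there are no $k$ disjoint non-empty sets, and $t_{L,k}=0$. We may therefore assume that $1\le T<\infty$ and $t_H(1)<\infty$. Set
$$w=\lceil600T\rceil,\qquad M=\frac1w\sum_{j=0}^{w-1}Q^j .$$
By (3.1) we can fix $m$ with $w\theta(m)\le1/50$ and $m+w\le C\Lambda(T)$.

### 5.1. The Averaged Chain

If $|f|\le1$, then $Mf-QMf=(f-Q^wf)/w\le2/w$. By Lemma 3.3(a), for every constant $c$,
$$\sup\,(Mf-c)\le\frac4w\,e(\{Mf>c\}).\tag{5.1}$$

**Lemma 5.1.** *(a) If $A_1,\dots,A_k$ are disjoint, then for some $i$ we have $M\mathbf 1_{A_i}\le3/5$ everywhere.*

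*(b) If $D_1,\dots,D_N$ are disjoint and there are points $y_i$ with $M(y_i,D_i)\ge1/64$, then $N<512k$.*

*Proof.* (a) The sets $\{M\mathbf 1_{A_i}>1/2\}$ are disjoint, so one of them has exit time at most $T$. Apply (5.1) with $c=1/2$.

(b) Form a random set $S\subset\{1,\dots,N\}$ by including each index independently with probability $1/256$. Call $i$ *good* if $i\in S$ and
$$\sum_{j\in S\setminus\{i\}}M(y_i,D_j)\le\tfrac1{128}.$$
This sum has mean at most $1/256$ and is independent of the event $\{i\in S\}$. So each index is good with probability at least $1/512$. Fix $S$ with at least $N/512$ good indices.

For $i\in S$, let $f_i=\mathbf 1_{D_i}-\sum_{j\in S\setminus\{i\}}\mathbf 1_{D_j}$. Since $f_i+f_j\le0$ for $i\ne j$, the sets $G_i=\{Mf_i>0\}$ are disjoint. If $i$ is good, then $Mf_i(y_i)\ge1/128$, and (5.1) gives $e(G_i)\ge w/512>T$. Hence there are fewer than $k$ good indices. ∎

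### 5.2. Scales of Stationary Measure

For $0<v\le1$, let $\mathcal P(v)$ be the set of positive measures $\mu$ with $\mu(X)\le1$ and $\mu\le\pi/v$. Let $\mathcal P(0)=\bigcup_{v>0}\mathcal P(v)$. By stationarity, each of these sets is preserved by $Q$ and by $M$.

The next lemma finds $O(k)$ scales such that mass which is spread out at one scale spends little time in any set that is small relative to the next larger scale.

**Lemma 5.2.** *There are numbers $1=v_0>v_1>\dots>v_N=0$, with $N\le512k$ and $v_j\le v_{j-1}/8$, such that for $1\le j\le N$,*
$$\mu M(D)<\tfrac1{32}\qquad\text{whenever }\mu\in\mathcal P(v_j)\text{ and }\pi(D)\le v_{j-1}/512.\tag{5.2}$$

*Proof.* Suppose that $v_{j-1}>0$ has been defined. Call $v\in(0,1]$ *admissible* if there are $\mu\in\mathcal P(v)$ and $D$ with $\pi(D)\le v_{j-1}/512$ and $\mu M(D)\ge1/32$. Let $v_j$ be twice the supremum of the admissible numbers, or $0$ if there are none. Then (5.2) holds. Since $\mu M(D)\le\pi(D)/v$, every admissible $v$ is at most $v_{j-1}/16$. So $v_j\le v_{j-1}/8$.

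It remains to bound the number of steps. Suppose that $v_1,\dots,v_{N'}$ are positive. For $1\le j\le N'$, choose $\mu_j\in\mathcal P(v_j/4)$ and $D_j$ with $\pi(D_j)\le v_{j-1}/512$ and $\mu_jM(D_j)\ge1/32$. Then
$$\mu_jM\Big(\bigcup_{j<i\le N'}D_i\Big)\le\frac4{v_j}\cdot\frac87\cdot\frac{v_j}{512}=\frac1{112}.$$
The sets $D_j'=D_j\setminus\bigcup_{j<i\le N'}D_i$ are disjoint and satisfy $\mu_jM(D'_j)>1/64$. So there are points $y_j$ with $M(y_j,D_j')\ge1/64$, and Lemma 5.1(b) gives $N'<512k$. ∎

For a bounded function $\phi\ge0$, define
$$J_v(\phi)=\sup_{\mu\in\mathcal P(v)}\mu(\phi).$$
Thus $J_1(\phi)=\pi(\phi)$, and $J_0(\phi)$ is the essential supremum of $\phi$. We claim that
$$\pi\big(\phi>J_v(\phi)\big)\le v,\qquad\pi\big((\phi-J_v(\phi))^+\big)\le vJ_v(\phi).\tag{5.3}$$
This is clear for $v=0$. For $v>0$, let $A=\{\phi>J_v(\phi)\}$. If $\pi(A)\ge v$, then $\pi(\cdot\mid A)\in\mathcal P(v)$, which contradicts the definition of $J_v$. So $\pi(A)<v$ and $\pi(\cdot\cap A)/v\in\mathcal P(v)$, and the second inequality follows.

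### 5.3. Removing the Average

Fix a function $f$ with $0\le f\le1$ and $Mf\le3/5$. Define
$$U_s=\{Q^sf>\tfrac7{10}\},\qquad\phi_0=\mathbf 1_{U_0},\qquad\phi_{s+1}=\mathbf 1_{U_{s+1}}Q\phi_s.$$
So $\phi_s(x)$ is the probability that the lazy chain started at $x$ lies in $U_s,U_{s-1},\dots,U_0$ at times $0,1,\dots,s$. By induction on $s$,
$$\big(Q^sf-\tfrac7{10}\big)^+\le\tfrac3{10}\,\phi_s.\tag{5.4}$$
We have $\phi_{s+n}=K_{s,n}\phi_s$, where
$$K_{s,n}=\mathbf 1_{U_{s+n}}Q\cdots\mathbf 1_{U_{s+1}}Q.$$

We first show that the sets $U_s$ move fast enough to force decay in $L^2$.

**Lemma 5.3.** *For every $s\ge0$, the operator $K_{s,m+w}$ has norm at most $0.95$ on $L^2(\pi)$.*

*Proof.* Since $Q^uMf\le3/5$ for every $u$, each point belongs to at most $6w/7$ of any $w$ consecutive sets $U_u,\dots,U_{u+w-1}$. It suffices to consider $g\ge0$ with $\|g\|_2=1$. By averaging, some $j\in\{m,\dots,m+w-1\}$ satisfies
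$$\|\mathbf 1_{U_{s+j}}Q^mg\|_2^2\le\tfrac67 .$$
Dropping all the other indicators gives $K_{s,m+w}g\le Q^{m+w-j}\mathbf 1_{U_{s+j}}Q^jg$. By Lemma 3.2,
$$\|K_{s,m+w}g\|_2\le\|\mathbf 1_{U_{s+j}}Q^mg\|_2+w\theta(m)\le\sqrt{6/7}+\tfrac1{50}\le0.95.\qquad∎$$

We next pass this decay from each scale to the next smaller one. Put $R=151(m+w)$ and $v_{N+1}=0$.

**Lemma 5.4.** *For $s\ge0$ and $1\le j\le N$,*
$$J_{v_j}(\phi_{s+R})\le J_{v_{j-1}}(\phi_s)+\tfrac3{16}J_{v_{j+1}}(\phi_s).$$

*Proof.* Put $a=J_{v_{j-1}}(\phi_s)$, $b=J_{v_{j+1}}(\phi_s)$ and $A=\{\phi_s>a\}$. Then
$$\phi_s\le a+b\mathbf 1_A+(\phi_s-b)^+.$$
Let $\psi=K_{s,150(m+w)}\mathbf 1_A$, which takes values in $[0,1]$. Applying $K_{s,R}$ to the last inequality and dropping indicators, we get
$$\phi_{s+R}\le a+b\,Q^{m+w}\psi+Q^R(\phi_s-b)^+.\tag{5.5}$$
Fix $\mu\in\mathcal P(v_j)$. We bound the integrals of the last two terms.

By (5.3) and Lemma 5.3, $\|\psi\|_2^2\le0.95^{300}v_{j-1}\le2^{-21}v_{j-1}$. By (3.2), the set
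$$D=\Big\{\max_{0\le i\le w}Q^{m+i}\psi>\tfrac1{32}\Big\}$$
has $\pi(D)\le2^{12}\|\psi\|_2^2\le v_{j-1}/512$. For $0\le i<w$,
$$\mu(Q^{m+w}\psi)=\mu Q^i(Q^{m+w-i}\psi)\le\mu Q^i(D)+\tfrac1{32}.$$
Averaging over $i$ and using (5.2) gives $\mu(Q^{m+w}\psi)\le1/16$.

If $j<N$, then (5.3) gives
$$\mu\big(Q^R(\phi_s-b)^+\big)\le b\,v_{j+1}/v_j\le b/8 .$$
If $j=N$, this integral vanishes, because $\phi_s\le b$ almost everywhere and $\mu Q^R\ll\pi$. Integrating (5.5) against $\mu$ proves the lemma. ∎

*Proof of the upper bound in Theorem 2.3.* We claim that
$$J_{v_j}(\phi_{rR})\le2^j(7/8)^r\qquad(r\ge0,\ 0\le j\le N+1).\tag{5.6}$$
For $j=0$ this follows from $\pi(\phi_{rR})\le\|\phi_{rR}\|_2\le0.95^{151r}$. For the other $j$ we use induction on $r$, the case $r=0$ being trivial. For $1\le j\le N$, the inductive step follows from Lemma 5.4 and the identity
$$2^{j-1}+\tfrac3{16}\,2^{j+1}=\tfrac78\,2^j .$$
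The case $j=N+1$ follows from the case $j=N$, as $v_{N+1}=v_N$.

Take $r=6(N+4)$. Since $(7/8)^6\le1/2$, (5.6) with $j=N$ gives $\phi_{rR}\le1/16$ almost everywhere. By (5.4), $Q^{rR}f\le0.72$ almost everywhere. By stationarity, the set
$$Z=\Big\{\sup_{s\ge rR}Q^sf>0.72\Big\}$$
is $\pi$-null. With $t'=\lceil100\,t_H(1)\rceil$, we therefore have $\mathbb P^L_x(\tau_{Z^c}>t')\le0.02$ for every $x$. The strong Markov property yields
$$Q^{rR+t'}f\le0.74\qquad\text{everywhere}.$$

The time $rR+t'$ does not depend on $f$. By Lemma 5.1(a), any $k$ disjoint sets include one whose indicator can be taken as $f$. Hence
$$t_{L,k}\le rR+t'\le C\big(k\Lambda(T)+t_H(1)\big).\qquad∎$$

### 5.4. Convergence to a Finite-Dimensional Family

The proof of Theorem 2.4 uses exterior powers, which play the role that $\bar d$ plays at order two. Let $\delta_j(t)$ be the norm of $(Q^t)^{\otimes j}$ on the space of bounded antisymmetric functions on $X^j$, with the supremum norm. This space is invariant, so $\delta_j(s+t)\le\delta_j(s)\delta_j(t)$. Also $\delta_1(t)=1$.

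Given $x_1,\dots,x_j$, let $p_a$ be the density of $\mu_a=Q^t(x_a,\cdot)$ with respect to a common finite measure $\lambda$, and put
$$\Delta_t(x_1,\dots,x_j)=\frac1{j!}\int\big|\det(p_a(y_b))_{a,b\le j}\big|\,d\lambda^{\otimes j}.$$
For antisymmetric $F$ we have $\int F\,d(\mu_1\otimes\dots\otimes\mu_j)=\frac1{j!}\int F\det(p_a(y_b))\,d\lambda^{\otimes j}$, and the sign of the determinant is itself antisymmetric. Thus $\Delta_t$ does not depend on $\lambda$, and $\delta_j(t)=\sup\Delta_t$.

**Lemma 5.5.** *If $t_{L,k}<\infty$, then $\delta_k(t_{L,k})\le1-\frac1{16k}$.*

*Proof.* Let $t=t_{L,k}$ and fix $x_1,\dots,x_k$. Partition $X$ into sets $A_1,\dots,A_k$ such that $p_b=\max_ap_a$ on $A_b$. Some $i$ has $\mu_i(A_i)\le3/4$.

For $b\ne i$, let $\nu_b$ be the restriction of $\mu_i$ to $A_b$, so that $\nu_b\le\mu_b$. In the product $\mu_1\otimes\dots\otimes\mu_k$, replace both the $i$-th and the $b$-th factor by $\nu_b$. The resulting measure is symmetric in these two coordinates, so it annihilates antisymmetric functions. It is dominated by the original product and is carried by $\{y_i\in A_b\}$.

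The sum of these measures over $b\ne i$ is therefore also dominated by the product. Its mass is $\sum_{b\ne i}\mu_i(A_b)^2\ge1/(16k)$, and the lemma follows. ∎

*Proof of Theorem 2.4.* For the upper bound we may assume that $t_{L,k}<\infty$. Put $\eta=\epsilon/(2k)$ and $t=16k^2\lceil\log(1/\eta)\rceil t_{L,k}$. By Lemma 5.5, $\delta_k(t)\le\eta^k$. Let $j$ be the least index in $\{2,\dots,k\}$ with $\delta_j(t)\le\eta^{j-1}$. Then $\delta_{j-1}(t)\ge\eta^{j-2}$, so we can choose $x_1,\dots,x_{j-1}$ with
$$\Delta_t(x_1,\dots,x_{j-1})\ge\eta^{j-2}/2 .$$
Let $V$ be the span of $\mu_1,\dots,\mu_{j-1}$.

Let $x_j$ be arbitrary, and let $\rho$ be the distance in $L^1(\lambda)$ from $p_j$ to the span of $p_1,\dots,p_{j-1}$. For fixed $y_1,\dots,y_{j-1}$, the determinant is a linear combination of $p_1(y_j),\dots,p_j(y_j)$. The coefficient of $p_j(y_j)$ is $\det(p_a(y_b))_{a,b<j}$. Integrating first over $y_j$ gives
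$$\eta^{j-1}\ge\Delta_t(x_1,\dots,x_j)\ge\frac\rho j\,\Delta_t(x_1,\dots,x_{j-1}).$$
So $\rho\le2j\eta\le\epsilon$, which proves that $r_k(\epsilon)\le t$.

For the lower bound, suppose that at some time $t$ there are points $x_i$ and disjoint sets $A_i$ with $Q^t(x_i,A_i)>3/4$ for $1\le i\le k$. If $\|Q^t(x_i,\cdot)-\nu_i\|\le1/4$, then
$$\sum_b|Q^t(x_i,A_b)-\nu_i(A_b)|\le\tfrac12 .$$
The matrix $(\nu_i(A_b))$ is then strictly diagonally dominant, so $\nu_1,\dots,\nu_k$ are linearly independent. Hence $t_{L,k}\le r_k(\epsilon)$.

Finally, let $k=\lceil1/(1-\alpha)\rceil$. One of any $k$ disjoint sets has measure at most $1-\alpha$, so $t_{H,k}\le t_H(\alpha)$. Also $t_H(1)\le t_H(\alpha)$. The last assertion now follows from Theorem 2.3. ∎

## 6. Optimality of the Bounds

In this section $c>0$ is a universal constant, and $\asymp$ denotes equality up to universal constants.

**Example 6.1** (The ranges in Theorem 2.2). Following [10], take two states with masses $\gamma\ge1/2$ and $1-\gamma$, and let $P(x,\cdot)=(1-p)\delta_x+p\pi$. This chain is reversible, and $d(t)=\gamma(1-p/2)^t$.

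If $\alpha>\max\{\epsilon,1/2\}$, choose $\gamma$ strictly between these two numbers. Then $t_H(\alpha)=0$, while $t_L(\epsilon)\to\infty$ as $p\to0$.

If $\epsilon\ge\max\{\alpha,1/2\}$, choose $\gamma=\epsilon$. Then $t_L(\epsilon)=0$, while $t_H(\alpha)\ge1/p$.

So neither part of Theorem 2.2 holds outside its range, whatever the constant.

**Example 6.2** (The factors $\log(2/\epsilon)$ and $\min\{\kappa,t_H\}$). Let $\alpha\le1/2$ and $\epsilon\le1/4$. On $\mathbb Z_n$ with $n\ge2$, let $P(x,x+1)=p\le1/2$ and $P(x,x)=1-p$. Then
$$\lfloor n/2\rfloor/p\le t_H(\alpha)\le n/p .$$
Let $\omega\ne1$ be an $n$-th root of unity closest to $1$. Since $P$ is diagonalized by the characters, $\kappa=2/|1-\omega|\asymp n$. The kernel $Q$ has an eigenvalue $z$ with
$$|z|^2=1-\tfrac p2\big(1-\tfrac p2\big)|1-\omega|^2\ge e^{-Cp/n^2}.$$
Testing against the corresponding character gives $d(t)\ge|z|^t/2$. Hence
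$$t_L(\epsilon)\ge c\,\frac{n^2}p\log\frac2\epsilon\asymp\log(2/\epsilon)\,\Lambda(t_H(\alpha)).$$
The pairs $(n,n/p)$ cover all orders of magnitude of $(\kappa,t_H(\alpha))$ with $\kappa\le t_H(\alpha)$. For $n=2$ the chain is reversible.

**Example 6.3** (The factor $k$). On $\{0,\dots,L\}$, let the chain step down with probability $1-\delta$ and up with probability $\delta$, staying put when a step would leave the interval. It is irreducible and reversible. For small $\delta$, every set $G$ not containing $0$ has $e(G)\le2|G|$. Among $k$ disjoint sets, at least $k-1$ omit $0$, so
$$t_{H,k}\le2L/(k-1).$$

Let $L=2kh$ with an integer $h\ge8k$, and put $x_i=L/2+ih$ for $1\le i\le k$. When $\delta=0$ and $t\le L/2$, the lazy chain started at $x_i$ has the law of $x_i-\mathrm{Bin}(t,1/2)$. By Chebyshev's inequality, it lies at distance less than $h/2$ from $x_i-t/2$ with probability at least $1-t/h^2\ge7/8$. These $k$ intervals are disjoint. By continuity, for small $\delta>0$,
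$$t_{L,k}>L/2\ge\tfrac{k-1}4\,t_{H,k}.$$

As $\delta\to0$ we also have $\pi(\{0\})\to1$. So for fixed $\alpha,\epsilon\in(0,1)$ and small $\delta$, we get $t_L(\epsilon)\ge L\ge t_H(\alpha)/2$. Together with Example 6.2, this shows that for reversible kernels the best constant in Theorem 2.2(a) is $\asymp\log(2/\epsilon)$ throughout its range.

**Example 6.4** (The lower bound in Theorem 2.3). On $k$ states with $\pi$ uniform, let $P(x,\cdot)=(1-p)\delta_x+p\pi$. Singletons show that $t_{H,k}\ge1/p$. One of any $k$ disjoint sets has measure at most $1/2$, so $t_{L,k}\le\lceil2/p\rceil$.

**Example 6.5** (Null sets). Add an absorbing state $*$ to $\mathbb Z_n$, where $n=kh$. From $x\in\mathbb Z_n$, move to $x+1$ with probability $1-\delta$ and to $*$ otherwise. This kernel is reversible with respect to $\pi=\delta_*$. For $k\ge3$, two of any $k$ disjoint sets omit $*$, so $t_{H,k}\le n/2$. Starting from the multiples of $h$, the Chebyshev argument of Example 6.3 gives $t_{L,k}\ge h^2/8$ for small $\delta$. Letting $h\to\infty$ shows that $t_H(1)$ cannot be omitted from Theorem 2.3 when $k\ge3$.

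## 7. Statistical Applications

### 7.1. Reversible Samplers

Metropolis–Hastings chains and random-scan Gibbs samplers are reversible. Theorem 2.2 and Corollary 2.6 thus apply to them as they stand, with no auxiliary chain and no continuity or compactness assumption. Corollary 2.6 has the further advantage that one need not know the measure of any set.

Theorem 2.3 is suited to multimodal targets, and its null-set term is easy to bound. Suppose that $\pi$ has a positive density on $\mathbb R^d$. A Metropolis–Hastings chain whose proposals have densities is almost surely outside a given null set after its first accepted move. So $t_H(1)\le1/\gamma$, where $\gamma$ is the infimum over starting points of the acceptance probability. The same holds for the random-scan Gibbs sampler once every coordinate has been updated, so in that case $t_H(1)\le d(1+\log d)$.

### 7.2. Systematic Scans

A systematic-scan Gibbs sampler with $d$ blocks is not reversible in general. It acts on $L^2(\pi)$ as a product of $d$ orthogonal projections.

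**Corollary 7.1.** *Every systematic-scan Gibbs sampler with $d$ blocks has $\kappa\le d$. Hence, with time counted in sweeps,*
$$\alpha\,t_H(\alpha)\le t_L\le Cd\,t_H(\alpha)\qquad(0<\alpha\le1/2).$$

*Proof.* Write $P=\Pi_d\cdots\Pi_1$, and put $f_0=f$, $f_i=\Pi_if_{i-1}$ and $u_i=f_{i-1}-f_i$. Then $u_i\perp f_i$ and $f=f_i+\sum_{j\le i}u_j$, so
$$\langle(I-P)f,f\rangle=\sum_i\langle u_i,f\rangle=\sum_{j\le i}\langle u_i,u_j\rangle .$$
Let $\sigma=\sum_i\|u_i\|_2^2$. The real part equals $\frac12\|\sum_iu_i\|_2^2+\frac12\sigma$, which is at least $\sigma/2$. The imaginary part has modulus at most $\sum_{j<i}\|u_i\|_2\|u_j\|_2\le(d-1)\sigma/2$. Thus $\kappa\le\sqrt{1+(d-1)^2}\le d$. Now apply Theorem 2.2. ∎

## Appendix A. Elementary Bounds

We use the following standard observation:
$$\text{if }\inf_xQ^t(x,A)\ge p>0,\text{ then }\sup_x\mathbb E_x\tau_A\le\frac t{2p}.\tag{A.1}$$
Indeed, for $t=0$ the hypothesis forces $A=X$. For $t\ge1$ we have $\mathbb P^L_x(\tau_A>jt)\le(1-p)^j$, so $\mathbb E^L_x\tau_A\le t/p$.

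*Proof of Theorem 2.2(b).* Let $t=t_L(\epsilon)<\infty$ and $\pi(A)\ge\alpha$. If $\epsilon<\alpha$, apply (A.1) with $p=\alpha-\epsilon$.

Suppose that $\epsilon<1/2$. By (2.1), $\sum_{n\ge0}\bar d(n)\le t/(1-2\epsilon)$. This includes the case $t=0$, since $\bar d(0)\in\{0,1\}$. So the series $u=\sum_{n\ge0}(Q^n\mathbf 1_A-\pi(A))$ converges uniformly, and $g=\sup u-u$ satisfies
$$0\le g\le t/(1-2\epsilon).$$
On $A^c$ we have $g-Qg=\pi(A)\ge\alpha$. Optional stopping gives $\alpha\,\mathbb E^L_x\tau_A\le g(x)$, as required. ∎

*Proof of the lower bound in Theorem 2.3.* Let $t=t_{L,k}<\infty$, and let $G_1,\dots,G_k$ be disjoint. Some $i$ satisfies $\inf_xQ^t(x,G_i^c)\ge1/4$. By (A.1), $e(G_i)\le2t$. ∎

*Proof of Lemma 2.5.* One of any two disjoint sets has measure at most $1/2$. This gives both $t_{L,2}\le t_L$ and $t_{H,2}\le t_H(1/2)$.

At time $t=t_{L,2}$, every set $A$ satisfies $\sup_xQ^t(x,A)\le3/4$ or $\inf_xQ^t(x,A)\ge1/4$. So $\bar d(t)\le3/4$, and (2.1) gives $d(5t)\le(3/4)^5<1/4$.

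Finally, let $\pi(Z)=0$. The stationary chain almost surely never visits $Z$, so $e(Z^c)=\infty$. Therefore $e(Z)=\min\{e(Z),e(Z^c)\}\le t_{H,2}$, which proves $t_H(1)\le t_{H,2}$. ∎
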